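\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\A}{\mathrm{A}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Zero additive energy estimates]{Zero additive energy estimates for the Riemann zeta-function: a direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, in a slightly stronger form, of all nine estimates of Tao, Trudgian and Yang for the additive energy of zeroes of the Riemann zeta-function. The proof rests on a three-term bound for the energy of a set of large values of a Dirichlet polynomial, obtained from the large sieve and the Cauchy--Schwarz inequality. It needs neither the Guth--Maynard estimates nor the twelfth moment of $\zeta$, and the optimisation reduces to evaluating one convex function at four points.
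\end{abstract}
\maketitle

\section{Introduction}

In this paper we study additive relations between zeroes of $\zeta(s)$ to the right of the critical line. The \emph{additive energy} of a finite multi-set $W\subset\R$ is
\[
E(W):=\#\{(t_1,t_2,t_3,t_4)\in W^4: |t_1+t_2-t_3-t_4|\le 1\}.
\]
Let $N^*(\sigma,T)$ be the energy of the ordinates of the zeroes $\beta+i\gamma$ with $\beta\ge\sigma$ and $|\gamma|\le T$, counted with multiplicity. Let $\A^*(\sigma)$ be the infimum of those $A$ such that for each $\eps>0$ there is an $\eta>0$ with $N^*(\sigma-\eta,T)\ll T^{A(1-\sigma)+\eps}$.

This exponent goes back to work of Heath-Brown \cite{hb-primes,hb-density} on gaps between primes. His bounds were improved by Tao, Trudgian and Yang, whose main result \cite[Theorem 64]{tty} is as follows.

\begin{theorem}[Tao--Trudgian--Yang energy estimates]\label{main}
In each range below, $\A^*(\sigma)(1-\sigma)$ is at most the maximum of the entries listed.
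\begin{center}
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{lll}
 & Range of $\sigma$ & Entries\\ \hline
(i) & $[\frac34,\frac56]$ & $\frac{18-19\sigma}{2(3\sigma-1)},\ \frac{4(10-9\sigma)}{5(4\sigma-1)}$\\
(ii) & $[\frac7{10},\frac34]$ & $\frac{5(18-19\sigma)}{2(5\sigma+3)},\ \frac{2(45-44\sigma)}{2\sigma+15}$\\
(iii) & $[\frac{173}{229},\frac{443}{586}]$ & $\frac{173-270\sigma}{16(93-125\sigma)},\ \frac{653-890\sigma}{10(93-125\sigma)},\ \frac{1151-1190\sigma}{20(15\sigma-2)}$\\
(iv) & $[\frac{443}{586},\frac{373}{493}]$ & $\frac{593-810\sigma}{5(171-230\sigma)},\ \frac{4(266-275\sigma)}{5(55\sigma-7)}$\\
(v) & $[\frac{373}{493},\frac{103}{136}]$ & $\frac{533-730\sigma}{30(26-35\sigma)},\ \frac{3(26-33\sigma)}{85\sigma-62},\ \frac{174-185\sigma}{31\sigma+2}$\\
(vi) & $[\frac{103}{136},\frac{42}{55}]$ & $\frac{72-91\sigma}{7(11\sigma-8)},\ \frac{5(18-19\sigma)}{2(5\sigma+3)}$\\
(vii) & $[\frac{42}{55},\frac{79}{103}]$ & $\frac{18-19\sigma}{6(15\sigma-11)},\ \frac{3(18-19\sigma)}{4(4\sigma-1)}$\\
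(viii) & $[\frac{79}{103},\frac{84}{109}]$ & $\frac{18-19\sigma}{2(37\sigma-27)},\ \frac{5(18-19\sigma)}{2(13\sigma-3)}$\\
(ix) & $[\frac{84}{109},\frac56]$ & $\frac{18-19\sigma}{9(3\sigma-2)},\ \frac{4(10-9\sigma)}{5(4\sigma-1)}$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

These estimates were found by intersecting five-dimensional polytopes on a computer. Part (i) is proved in \cite{tty} by a case analysis combining Huxley's large values theorem, the twelfth moment of $\zeta$, and Heath-Brown's energy relation \cite[(33)]{hb-density}. The other eight parts are proved in the database \cite{antedb}, with further inputs that include the estimates of Guth and Maynard \cite{gm}.

\subsection{New results}

We obtain all nine parts from one argument, which quotes only textbook facts. It gives the following bound.

\begin{theorem}[Improved energy estimate]\label{strong}
For $7/10\le\sigma\le5/6$ one has $\A^*(\sigma)(1-\sigma)\le B(\sigma)$, where
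\[
B(\sigma):=\begin{cases}
(10-11\sigma)/(2-\sigma), & \frac7{10}\le\sigma\le\frac8{11},\\[2pt]
(23-22\sigma)/(2\sigma+3), & \frac8{11}\le\sigma<\frac{173}{229},\\[2pt]
(107-117\sigma)/14, & \frac{173}{229}\le\sigma<\frac{13}{17},\\[2pt]
(1-\sigma)\max\big(\frac{12}{7\sigma-3},\,5,\,\frac6{2-\sigma}\big), & \frac{13}{17}\le\sigma\le\frac56.
\end{cases}
\]
\end{theorem}

This agrees with Theorem \ref{main} at $\sigma=5/6$ and is strictly smaller elsewhere.

The simplification comes from Proposition \ref{energy}. Suppose that a Dirichlet polynomial of length $M$, with bounded coefficients, has size $M^\sigma$ on a $1$-separated set $W\subset[T,2T]$ of cardinality $R$. Then, up to epsilon losses,
\begin{equation}\label{key}
E(W)\ll R^3M^{1-2\sigma}+RM^{4-4\sigma}+TR^{3/2}M^{2-4\sigma}.
\end{equation}
Guth and Maynard \cite[Proposition 11.1]{gm} have the same first two terms, with $R^{21/8}T^{1/4}M^{1-2\sigma}$ as the third, when $T^{3/4}\le M\le T$. The bound \eqref{key} also holds for short polynomials, and it is strong enough to be paired with classical bounds for $R$.

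\begin{remark}[Sources of the ideas]
Controlling the energy by a third moment over fractions, and sorting the fractions by greatest common divisor, are ideas from \cite[\S11]{gm}, which builds on \cite{hb-density}. The squaring inequality \eqref{square} for second moments, and its use in a self-improving estimate, come from Heath-Brown's proof of his double zeta sum theorem \cite{hb-large}; see also \cite{kerr}. Our additions are that squaring works equally well for the third moment, and that it can be combined with the large sieve in place of the functional equation. This proves \eqref{key}, and on the way it reproves the double zeta sum theorem in a few lines.

Proposition \ref{count} is the known method of Jutila \cite{jutila} and Heath-Brown, as in \cite[Chapter 11]{ivic}. Lemma \ref{detect} is a variant of the usual zero detection argument, with the division into two types used in \cite{tty}. We include proofs of both.
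\end{remark}

\begin{remark}[Scope]
The exponent pairs and the bounds for $N(\sigma,T)$ in \cite{tty} are separate results, and are not treated here. The database also holds energy estimates that are not part of Theorem \ref{main}; see \cite[Table 2]{gt}. These are sharper than Theorem \ref{strong} on part of the interval $0.73<\sigma<0.76$.
\end{remark}

\section{Notation}

\subsection{Asymptotic notation}

Fix $\sigma\in[7/10,5/6]$ and a sufficiently small $\eta>0$, and let $T$ be large in terms of both. We write $X\lessapprox Y$ if $|X|\le T^{O(\eta)}Y$, where the constant in the exponent depends at most on $\sigma$. All lengths are $T^{O(1)}$, so this notation absorbs logarithms, divisor functions, and constants depending on $\eta$. We put $e(x):=e^{2\pi ix}$, and write $\|x\|$ for the distance from $x$ to the nearest integer.

\subsection{Additive energy}

The Fej\'er kernel $F(y)=\frac1{2\pi}\big(\frac{\sin(y/2)}{y/2}\big)^2$ satisfies $\int F(y)e^{ivy}\,dy=\max(1-|v|,0)$. Hence, for real $v_j$ and any interval $J$ of length $O(1)$,
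\begin{equation}\label{fejer}
\int_J\Big|\sum_jc_je^{iv_jy}\Big|^2dy\ll\sum_{|v_j-v_l|\le1}|c_jc_l|.
\end{equation}
If $r_l$ counts the pairs in $W^2$ with sum in $[l/2,(l+1)/2)$, then both $E(W)$ and $\int|\sum_{t\in W}e^{ity}|^4F(y)\,dy$ are comparable to $\sum_lr_l^2$. Minkowski's inequality therefore gives
\begin{equation}\label{triangle}
E\Big(\bigcup_jW_j\Big)^{1/4}\ll\sum_jE(W_j)^{1/4}.
\end{equation}

\subsection{Standard estimates}

If $g$ is smooth and $y$ lies in an interval $J$, the fundamental theorem of calculus gives the Sobolev--Gallagher inequality
\begin{equation}\label{sobolev}
|g(y)|^2\le\frac1{|J|}\int_J|g|^2+2\int_J|gg'|.
\end{equation}
For $Y\ge1$, let $\nu_Y$ be the probability measure on $[0,1]$ with density proportional to $\min(Y,\|\alpha\|^{-1})$. Fourier inversion of the indicator function of an interval $I\subset[1,Y]$ gives the completion inequality
\begin{equation}\label{complete}
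\sum_{n\in I}c_n\ll\log(2Y)\int\Big|\sum_{n\le Y}c_ne(\alpha n)\Big|\,d\nu_Y(\alpha).
\end{equation}

Besides the divisor bound, we quote four facts.
\begin{itemize}
\item The mean value theorem \cite[Theorem 9.4]{ik}: for $1$-separated $W\subset[T,2T]$,
\begin{equation}\label{mvt}
\sum_{t\in W}\Big|\sum_{n\le N}c_nn^{-it}\Big|^2\ll(T+N)\log(2N)\sum_{n\le N}|c_n|^2.
\end{equation}
\item The approximate functional equation \cite[Theorem 4.1]{ivic}: if $s=\beta+it$ with $0\le\beta\le1$, and $2\pi xy=t$ with $x,y\gg1$, then
\begin{equation}\label{afe}
\zeta(s)=\sum_{n\le x}n^{-s}+\chi(s)\sum_{n\le y}n^{s-1}+O(x^{-\beta}+t^{1/2-\beta}y^{\beta-1}),
\end{equation}
where $|\chi(s)|\asymp t^{1/2-\beta}$.
\item Comparison of a sum with an integral \cite[Theorem 4.11]{titchmarsh}: for $|v|\le M$,
\begin{equation}\label{smallv}
\sum_{M<n\le CM}n^{-1/2-iv}\ll_C\frac{M^{1/2}}{1+|v|}.
\end{equation}
\item There are $O(\log T)$ zeroes with ordinate in $[T,T+1]$ \cite[Theorem 9.2]{titchmarsh}.
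\end{itemize}

\section{Double zeta sums and third moments}\label{moment-sec}

Let $W$ be a non-empty $1$-separated subset of an interval of length $U\ge2$, and put
\[
R:=|W|,\qquad \delta:=\frac{E(W)}{R^4}\le\frac3R,\qquad \phi(x):=\frac1R\sum_{t\in W}x^{it}.
\]
We call $\sqrt{ab}$ the \emph{height} of a pair of positive integers $a,b$, and for $N,H\ge1$ we define
\[
S_p(N):=\sum_{\sqrt{ab}\le N}\frac{|\phi(a/b)|^p}{\sqrt{ab}},\qquad
s_p(H):=\sum_{\substack{H<\sqrt{ab}\le2H\\(a,b)=1}}\frac{|\phi(a/b)|^p}{\sqrt{ab}}.
\]
Choose $t_1,t_2,t_3$ independently and uniformly from $W$, and set $v_2:=t_1-t_2$ and $v_3:=t_1+t_2-t_3$. For $p=2,3$ we have $|\Ex\,x^{iv_p}|=|\phi(x)|^p$. Consequently, for any coefficients $c_{a,b}\lessapprox1$ and $c_n\lessapprox1$,
\begin{equation}\label{majorant}
\Ex\sum_{\sqrt{ab}\le N}\frac{c_{a,b}}{\sqrt{ab}}\Big(\frac ab\Big)^{iv_p}\lessapprox S_p(N),
\qquad
\Ex\Big|\sum_{n\le N}\frac{c_n}{n^{1/2+iv_p}}\Big|^2\lessapprox S_p(N).
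\end{equation}

The first lemma handles reduced fractions of large height.

\begin{lemma}[Large sieve]\label{sieve}
One has $s_2(H)\lessapprox(H+U/H)/R$ and $s_4(H)\lessapprox(H+U/H)\delta$.
\end{lemma}

\begin{proof}
Translating $W$ does not change $|\phi|$, so assume $W\subset[0,U]$. Let $p\in\{2,4\}$, $g(y):=\phi(e^y)^{p/2}$, $I_2:=1/R$ and $I_4:=\delta$. By \eqref{fejer}, on any interval of length $O(1)$ we have $\int|g|^2\ll I_p$ and $\int|g'|^2\ll U^2I_p$.

In the sum defining $s_p(H)$, restrict $a$ to one of $O(\log 2H)$ dyadic ranges. The points $\log(a/b)$ then lie in an interval of length $O(1)$. Two of them differ by $|\log(ab'/a'b)|\ge1/\max(ab',a'b)\gg H^{-2}$. Applying \eqref{sobolev} on disjoint intervals of length $\asymp H^{-2}$ about these points, and then Cauchy--Schwarz, gives $\sum|\phi(a/b)|^p\ll(H^2+U)I_p$. Now divide by $H$.
\end{proof}

The second shows that small heights are controlled by larger ones.

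\begin{lemma}[Squaring]\label{bootstrap}
Let $p\in\{2,3\}$ and $K,N\ge1$. Then
\begin{equation}\label{square}
S_p(K)^2\lessapprox S_p(K^2)
\end{equation}
and, reading an empty supremum as zero,
\begin{equation}\label{boot}
S_p(N)\lessapprox1+\sup_{K\le H\le K^2}s_p(H)^{1/2}+\sup_{K\le H\le N}s_p(H).
\end{equation}
\end{lemma}

\begin{proof}
For suitable $c_{a,b}$ of modulus one, $S_p(K)=\Ex\,Q(v_p)$, where
\[
Q(v):=\sum_{\sqrt{ab}\le K}c_{a,b}(ab)^{-1/2}(a/b)^{iv}.
\]
Expanding $|Q|^2$ and writing $m=ab'$, $n=a'b$ gives a sum of the same shape over $\sqrt{mn}\le K^2$, with coefficients at most $d(m)d(n)$ in modulus. Thus $S_p(K)^2\le\Ex|Q(v_p)|^2\lessapprox S_p(K^2)$ by \eqref{majorant}.

Next, passing to lowest terms costs only a factor $\sum_{l\le N}1/l$, so a dyadic decomposition of the heights above $K$ gives
\begin{equation}\label{gcd}
S_p(N)\lessapprox S_p(K)+\sup_{K\le H\le N}s_p(H).
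\end{equation}
Taking $N=K^2$ and using \eqref{square}, we find $S_p(K)^2\lessapprox S_p(K)+\sup_{K\le H\le K^2}s_p(H)$. Hence $S_p(K)\lessapprox1+\sup_{K\le H\le K^2}s_p(H)^{1/2}$. Inserting this in \eqref{gcd} proves \eqref{boot}.
\end{proof}

Two choices of $K$ now give the moment bounds. The first bound is the theorem of Heath-Brown \cite{hb-large}.

\begin{proposition}[Second and third moments]\label{moments}
For $N\ge1$,
\begin{align}
S_2(N)&\lessapprox1+N/R+U^{1/2}R^{-3/4},\label{second}\\
S_3(N)^2&\lessapprox1+\delta\,(N^2/R+UR^{-1/2}).\label{third}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{boot} and Lemma \ref{sieve},
\[
S_2(N)\lessapprox1+\Big(\frac{K^2+U/K}R\Big)^{1/2}+\frac{N+U/K}R\ll1+\frac NR+\frac K{R^{1/2}}+\frac U{KR}.
\]
The choice $K=U^{1/2}R^{-1/4}$, which is at least $1$ since $R\le U+1$, gives \eqref{second}.

Now take instead $K^2=R+U^{1/2}R^{1/4}$, and let $H\ge K$. By \eqref{square} and \eqref{second},
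\[
s_2(H)\le S_2(2H)\lessapprox S_2(4H^2)^{1/2}\lessapprox HR^{-1/2}.
\]
Cauchy--Schwarz and Lemma \ref{sieve} then give
\[
s_3(H)^2\le s_2(H)s_4(H)\lessapprox\delta\Big(Hs_2(H)+\frac UHs_2(H)\Big)
\lessapprox\delta\Big(\frac{H^2}R+\frac U{R^{1/2}}\Big).
\]
Here we used $Hs_2(H)\lessapprox(H^2+U)/R$ for the first term and the preceding display for the second. If $H\le K^2$, then $H^2/R\ll R+UR^{-1/2}$, and so $s_3(H)^2\lessapprox1+\delta UR^{-1/2}$ because $\delta R\le3$. Substituting these bounds in \eqref{boot}, with $s_3^{1/2}\le1+s_3$, gives \eqref{third}.
\end{proof}

\section{Large value theorems}

We allow an average over polynomials in the next definition. This will let us remove cutoffs by \eqref{complete} without moving the points of $W$.

\begin{definition}[Large value set]
Let $1\le M\le T^{3/2}$. A non-empty $1$-separated set $W\subset[T,2T]$ is a \emph{large value set at scale $M$} if there are a probability measure $\nu$ on $[0,1]$ and a continuous family of polynomials
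\[
P_\alpha(t)=\sum_{M<n\le CM}a_n(\alpha)n^{-1/2-it},\qquad a_n(\alpha)\lessapprox1,\quad C=O_\eta(1),
\]
such that $\int|P_\alpha(t)|\,d\nu(\alpha)\gtrapprox M^{\sigma-1/2}$ for every $t\in W$.
\end{definition}

\begin{proposition}[Energy of a large value set]\label{energy}
If $W$ is a large value set at scale $M$ and $R=|W|$, then
\[
E(W)\lessapprox R^3M^{1-2\sigma}+RM^{4-4\sigma}+TR^{3/2}M^{2-4\sigma}.
\]
\end{proposition}

\begin{proof}
Use the notation of Section \ref{moment-sec} with $U=T$. With probability at least $E(W)/(3R^3)$, the point $v_3$ is within $1$ of $W$. In that event, Cauchy--Schwarz and \eqref{sobolev} give
\[
M^{2\sigma-1}\lessapprox\int\!\!\int_{-1}^1\big(|P_\alpha(v_3+y)|^2+|P_\alpha'(v_3+y)|^2\big)\,dy\,d\nu(\alpha).
\]
Taking expectations and applying \eqref{majorant} and \eqref{third}, we obtain
\[
E(W)M^{2\sigma-1}\lessapprox R^3S_3(CM)\lessapprox R^3+E(W)^{1/2}(RM^2+TR^{3/2})^{1/2}.
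\]
Solving for $E(W)$ finishes the proof.
\end{proof}

We call the following values of $\theta$ \emph{admissible}:
\[
\theta=1;\qquad \theta=\frac{15\sigma-7}4\ \text{ if }\sigma\ge\frac{173}{229};\qquad \theta=\frac{7\sigma-3}2\ \text{ if }\sigma\ge\frac{13}{17}.
\]
Each of them is at least $1$.

\begin{proposition}[Size of a large value set]\label{count}
If $\theta$ is admissible, $W$ is a large value set at scale $M\ge T^{1/3}$, and $R=|W|$, then
\[
R\lessapprox M^{2-2\sigma}(1+TM^{-\theta}).
\]
\end{proposition}

\begin{proof}
By \eqref{mvt} we have $RM^{2\sigma-1}\lessapprox T+M$, which is the case $\theta=1$. In the other two cases, with $k=8$ and $k=4$ respectively, the hypotheses say precisely that
\begin{equation}\label{theta}
\theta=4\sigma-2+\frac{2-2\sigma}k\le3-3\sigma+2k(4\sigma-3).
\end{equation}
By Huxley's device of subdividing $[T,2T]$, it suffices to prove $R\lessapprox M^{2-2\sigma}$ when $W$ lies in an interval of length $U:=M^\theta$.

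Put $Z(v):=\sum_{M<n\le CM}n^{-1/2-iv}$. For each $\alpha$, choosing phases $\omega_t$ with $|P_\alpha(t)|=\omega_tP_\alpha(t)$ and applying Cauchy--Schwarz in $n$ gives the Hal\'asz--Montgomery inequality
\[
\Big(\sum_{t\in W}|P_\alpha(t)|\Big)^2\lessapprox M^{1/2}\sum_{M<n\le CM}n^{-1/2}\Big|\sum_{t\in W}\omega_tn^{-it}\Big|^2\le M^{1/2}R^2\,\Ex|Z(v_2)|.
\]
Averaging in $\alpha$, we deduce that $M^{(4\sigma-3)/2}\lessapprox\Ex|Z(v_2)|$.

By \eqref{smallv}, the event $|v_2|\le M$ contributes $\lessapprox M^{1/2}/R$ to this expectation. If $M<|v|\le U$, subtract the cases $x=M$ and $x=CM$ of \eqref{afe} at $s=1/2+i|v|$. The dual sum runs over a subinterval of $[1,Y]$, where $Y:=U/M$, so \eqref{complete} gives
\[
|Z(v)|\lessapprox1+\int|G_\alpha(v)|\,d\nu_Y(\alpha),\qquad G_\alpha(v):=\sum_{m\le Y}e(\alpha m)m^{-1/2-iv}.
\]
By H\"older's inequality and \eqref{majorant} applied to $G_\alpha^k$, we have $\Ex|G_\alpha(v_2)|\lessapprox S_2(Y^k)^{1/(2k)}$. Hence \eqref{second} yields
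\[
M^{(4\sigma-3)/2}\lessapprox\frac{M^{1/2}}R+\Big(1+\frac{Y^k}R+\frac{U^{1/2}}{R^{3/4}}\Big)^{1/(2k)}.
\]
The term $1$ may be dropped, since $\sigma>3/4$, $M\ge T^{1/3}$ and $\eta$ is small. Therefore
\[
R\lessapprox M^{2-2\sigma}+M^{k(\theta-4\sigma+2)}+M^{\frac23(\theta-2k(4\sigma-3))},
\]
and each exponent is at most $2-2\sigma$ by \eqref{theta}.
\end{proof}

\section{Additive energy of zeroes}

\subsection{From large values to zeroes}

We first sort the ordinates of the zeroes into large value sets.

\begin{lemma}[Zero detection]\label{detect}
The multi-set of ordinates of the zeroes $\rho=\beta+i\gamma$ with $\beta\ge\sigma-\eta$ and $T\le\gamma\le2T$ can be partitioned into $O(\log^2T)$ sets $W$ with the following property. For some $N\in[T^\eta,T^{1/2}]$, the set $W$ is a large value set at scale $N^j$ for every integer $j\ge1$ with $N^j\le T^{3/2}$.
\end{lemma}

\begin{proof}
Put $X:=(\gamma/2\pi)^{1/2}\le T^{1/2}$ and $X_0:=T^{1/10}$, and apply \eqref{afe} with $x=y=X$. Since $\beta\ge0.69$, the terms $n\le X_0$ of the dual sum contribute $O(T^{1/2-9\beta/10})=O(T^{-1/10})$. Thus
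\[
\sum_{n\le X_0}n^{-\rho}\ll\Big|\sum_{X_0<n\le X}n^{-\beta-i\gamma}\Big|+\Big|\sum_{X_0<n\le X}T^{1/2-\beta}n^{\beta-1-i\gamma}\Big|+T^{-1/10}.
\]
We claim that
\begin{equation}\label{detected}
\max_{I\subset(N,2N]}\Big|\sum_{n\in I}a_nn^{-1/2-i\gamma}\Big|\gg\frac{N^{\beta-1/2-10\eta}}{\log T},
\end{equation}
where $I$ runs over intervals, $T^\eta\le N\le T^{1/2}$, $|a_n|\le d(n)$, and the pair $(N,(a_n))$ comes from a list of $O(\log T)$ possibilities independent of $\rho$.

Split the two sums over $X_0<n\le X$ into blocks $N<n\le\min(2N,X)$ with $N=2^lX_0$. Suppose first that some block has modulus at least $T^{-\eta}$. Then partial summation gives \eqref{detected} with $a_n=1$, because $T^{-\eta}\ge N^{-10\eta}$ and, for the second sum, $(T/N)^{\beta-1/2}\ge N^{\beta-1/2}$.

Otherwise $\sum_{n\le X_0}n^{-\rho}\ll T^{-\eta}\log T$. Multiplying by $\sum_{m\le T^\eta}\mu(m)m^{-\rho}\ll T^{\eta/2}$, where $\mu$ is the M\"obius function, we get
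\[
1+\sum_{T^\eta<n\le T^\eta X_0}a_nn^{-\rho}=o(1),
\]
with $|a_n|\le d(n)$ and $a_n$ independent of $\rho$. Some dyadic block of this sum is $\gg1/\log T$, and partial summation again gives \eqref{detected}.

Group the zeroes by the pair $(N,(a_n))$, and split the ordinates in each group into $O(\log T)$ sets that are $1$-separated. Let $P_\alpha(t):=\sum_{N<n\le2N}a_ne(\alpha n)n^{-1/2-it}$, and let $M=N^j\le T^{3/2}$, so that $j\le3/(2\eta)$. By \eqref{detected}, \eqref{complete} and Jensen's inequality,
\[
\int|P_\alpha(\gamma)^j|\,d\nu_{2N}(\alpha)\gg_\eta M^{\sigma-1/2-11\eta}(\log T)^{-2j}\gtrapprox M^{\sigma-1/2}.
\]
The coefficients of $P_\alpha^j$ are supported on $(M,2^jM]$ and bounded by $d_{2j}(n)\le T^\eta$, as required.
\end{proof}

The next proposition contains the whole of the optimisation. Its free parameter $u$ is a cut-off: we estimate the energy at the largest scale $N^j$ not exceeding $T^u$.

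\begin{proposition}[Optimisation by convexity]\label{optimise}
Let $\theta$ be admissible and $1/2\le u\le1$, and put
\begin{gather*}
\lambda:=2-2\sigma,\qquad \tau:=\theta+1-\sigma,\qquad w:=\max(10-11\sigma,\,7-7\sigma),\\
f(x):=\max\big(\lambda x,\,1-(\theta-\lambda)x\big),\qquad h:=f(u).
\end{gather*}
Then $\A^*(\sigma)(1-\sigma)\le b$, where
\begin{equation}\label{four}
b:=\max\Big(h+2\lambda u,\ \ 3h-\frac{(1-\lambda)u}2,\ \ 1+\frac{3h}2-(1-\lambda)u,\ \ \frac w{\min(\tau,7/5)}\Big).
\end{equation}
\end{proposition}

\begin{proof}
The function
\[
\Phi(x,r):=\max\big(3r-(1-\lambda)x,\ r+2\lambda x,\ 1+\tfrac32r-2(1-\lambda)x\big)
\]
is convex on $\R^2$ and increasing in $r$. We first check that $\Phi\le b$ at the four points
\[
Q_1=(u/2,h),\qquad Q_2=(u,h),\qquad Q_3=(1/2,\lambda),\qquad Q_4=\Big(\frac1\tau,\frac{3\lambda}{2\tau}\Big).
\]
The first three entries of \eqref{four} cover $Q_1$ and $Q_2$. The last covers the other two points, since
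\begin{align*}
\Phi(Q_3)&=\max(\tfrac{13}2-7\sigma,\ 5-5\sigma)\le\tfrac57w,\\
\tau\Phi(Q_4)&=\max\big(10-11\sigma,\ 7-7\sigma,\ \tau+\tfrac12(13-17\sigma)\big)=w.
\end{align*}
For the first line, note that $\frac{13}2-7\sigma$ is at most $\frac57(10-11\sigma)$ if $\sigma\le3/4$, and at most $5-5\sigma$ if $\sigma\ge3/4$. For the second, each admissible $\theta$ has $\tau\le(1+3\sigma)/2$.

Let $W$ and $N=T^y$ be as in Lemma \ref{detect}, so that $0<y\le1/2$. By Proposition \ref{count}, we can write $|W|=T^{r+O(\eta)}$, where $r\le f(x)$ for every multiple $x$ of $y$ in $[1/3,3/2]$. By Proposition \ref{energy}, $E(W)\lessapprox T^{\Phi(x,r)}$ for every positive multiple $x\le3/2$ of $y$. Take $x$ to be the largest multiple of $y$ not exceeding $u$. We show that $\Phi(x,r)\le b$.

\textbf{Case 1:} $x=y$. Then $u/2<x\le1/2$ and $r\le f(2x)$. The function $z\mapsto\Phi(z,f(2z))$ is convex, and its values at $u/2$ and $1/2$ are $\Phi(Q_1)$ and $\Phi(Q_3)$. Hence $\Phi(x,r)\le b$.

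\textbf{Case 2:} $x\ge2y$. Then $x\le u<x+y\le3x/2$. If $r\le h$, the point $(x,r)$ lies on or below the segment $Q_1Q_2$, and we are done. If $r>h$, then $r>\lambda x$ and $r>1-(\theta-\lambda)(x+y)$. The inequalities $r\le f(x)$ and $r\le f(x+y)$ therefore give
\[
h<r\le\min\big(1-(\theta-\lambda)x,\ \tfrac32\lambda x\big).
\]
So $(x,r)$ lies in a triangle with apex $Q_4$. Its base is on the line $r=h$, between the abscissae $2h/(3\lambda)\ge2u/3$ and $(1-h)/(\theta-\lambda)\le u$, and hence is part of $Q_1Q_2$. Convexity again gives $\Phi(x,r)\le b$.

Thus $E(W)\lessapprox T^b$. Using \eqref{triangle} to combine the sets $W$, the dyadic ranges of $|\gamma|$ and the two signs of $\gamma$, we conclude that $N^*(\sigma-\eta,T)\ll_\eta T^{b+O(\eta)}$. As $\eta$ is arbitrarily small, this proves the proposition.
\end{proof}

\subsection{The energy estimates}

We apply Proposition \ref{optimise} once for each admissible $\theta$. Note that $h=1-(\theta-\lambda)u$ if $\theta u\le1$, and $h=\lambda u$ if $\theta u\ge1$.

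\begin{proof}[Proof of Theorem \ref{strong}]
For $\sigma<173/229$, take $\theta=1$ and $u=4/(2\sigma+3)$. Then $\tau=2-\sigma\le7/5$ and $h=(7-6\sigma)/(2\sigma+3)$, and the entries of \eqref{four} are
\[
\frac{23-22\sigma}{2\sigma+3},\qquad\frac{23-22\sigma}{2\sigma+3},\qquad\frac{35-30\sigma}{2(2\sigma+3)},\qquad\frac{\max(10-11\sigma,\,7-7\sigma)}{2-\sigma}.
\]
The third is at most the first because $\sigma\le11/14$. That $b=B(\sigma)$ now follows from the identities
\begin{align*}
(23-22\sigma)(2-\sigma)-(7-7\sigma)(2\sigma+3)&=(6\sigma-5)^2,\\
(23-22\sigma)(2-\sigma)-(10-11\sigma)(2\sigma+3)&=2(2\sigma-1)(11\sigma-8).
\end{align*}

For $173/229\le\sigma<13/17$, take $\theta=(15\sigma-7)/4$ and $u=6/7$. Then $\tau=(11\sigma-3)/4\le7/5$ and $h=(59-69\sigma)/14$. The first entry of \eqref{four} is $B(\sigma)$, and it exceeds the other three by the positive quantities
\[
\frac{51\sigma-38}7,\qquad\frac{21\sigma-15}{28},\qquad\frac{(33\sigma-23)(31-39\sigma)}{14(11\sigma-3)}.
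\]

For $\sigma\ge13/17$, take $\theta=(7\sigma-3)/2$ and $u=\max(1/\theta,\,5/6,\,1/(2-\sigma))$. Then $\tau=(5\sigma-1)/2\ge7/5$ and $h=\lambda u$. The first entry is $3\lambda u=B(\sigma)$, and the second is smaller. The third is $1+(4-5\sigma)u$, which is at most $3\lambda u$ as $u\ge1/(2-\sigma)$. The fourth is $5-5\sigma$, which is at most $3\lambda u$ as $u\ge5/6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to compare $B(\sigma)$ with one entry of the relevant row.

\emph{Part (ii).} For $\sigma\le8/11$, the first entry exceeds $B(\sigma)$ by a positive multiple of $(4-5\sigma)(30-41\sigma)>0$. For $\sigma\ge8/11$, the second exceeds it by a positive multiple of $(5-6\sigma)(22\sigma-15)>0$.

\emph{Parts (iii)--(v).} On $[173/229,13/17)$ we have $B(\sigma)\le2131/1603<1.33$. The last entry of each row is decreasing, and its values at the right endpoints are $1.345\ldots$, $1.339\ldots$ and $4609/3465=1.3301\ldots$ respectively.

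\emph{Parts (vi)--(viii).} The last entries are at least $(18-19\sigma)/D$, with $D=2.73$, $2.76$ and $2.81$ respectively. On $[173/229,13/17)$ the ratio $(18-19\sigma)/B(\sigma)$ is increasing, and equals $2.748\ldots$ at $103/136$ and $2.768\ldots$ at $42/55$. On $[13/17,84/109]$ we have $B(\sigma)\le5.1(1-\sigma)$, so the ratio is at least $(19-109/25)/5.1>2.87$. Thus the ratio exceeds $D$ throughout each range.

\emph{Parts (i) and (ix).} For $13/17\le\sigma\le5/6$, the entry $\frac{4(10-9\sigma)}{5(4\sigma-1)}$ exceeds the three terms defining $B(\sigma)$ by positive multiples of
\[
22\sigma-3\sigma^2-15,\qquad100\sigma^2-161\sigma+65,\qquad(5-6\sigma)(11-13\sigma).
\]
The first is increasing and positive at $13/17$, the second has negative discriminant, and the third is non-negative. This proves (ix), and (i) for $\sigma\ge13/17$.

On $[173/229,13/17)$, the first entry of (i) is at least $59/44>1.33>B(\sigma)$. On $[3/4,173/229)$, it exceeds $B(\sigma)$ by a positive multiple of $94\sigma^2-203\sigma+100$, which is decreasing for $\sigma\le1$ and still positive at $\sigma=0.76$.
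\end{proof}

\end{document}
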